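\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a confinement criterion]{A short proof of the Nenciu--Nenciu criterion for essential self-adjointness on bounded domains in $\IR^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be the distance to the boundary of a bounded $C^2$ domain $\Om\subset\IR^n$, and let $V$ be a real, locally bounded potential. We prove that $-\Delta+V$ is essentially self-adjoint on $C_0^\infty(\Om)$ whenever, near the boundary,
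$$
V+\frac1{4d^2}\geq G'(d)^2-C,\qquad\text{where}\qquad\int_{0+}te^{-2G(t)}\,dt=\infty .
$$
This contains the main theorem of G.~Nenciu and I.~Nenciu, and drops their assumption $0\leq G'(t)\leq 1/t$. The optimal logarithmic corrections to the bound $V\geq 3/(4d^2)$ follow. The proof rests on one first-order differential inequality, obtained from Gauss's theorem, and requires neither an Agmon estimate nor a Hardy inequality as input.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

A quantum particle moving in a bounded region $\Om\subset\IR^n$ may reach the boundary by tunnelling, even when the potential $V$ tends to infinity there. If it does, its motion depends on a choice of boundary condition. The potential is called confining if no such choice is left, that is, if
$$
H=-\Delta+V
$$
is essentially self-adjoint on $C_0^\infty(\Om)$. One would like to read this property off the size of $V$ in terms of $d(x)=\dist(x,\partial\Om)$.

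On an interval, Weyl's theory gives the classical sufficient condition $V\geq 3/(4d^2)$; see \cite[Theorem~X.10]{RS}. Brusentsev \cite{Bru} showed that $V\geq 3/(4d^2)-c/d$ suffices on $C^2$ domains in every dimension. G.~Nenciu and I.~Nenciu \cite{NN1} then proved a general criterion, recalled in Corollary~\ref{C:NN} below, and deduced from it the sufficiency of
\begin{equation}\label{E:logs}
V\geq\frac1{d^2}\biggl(\frac34-\frac1{\ln(1/d)}-\frac1{\ln(1/d)\,\ln\ln(1/d)}-\cdots\biggr),
\end{equation}
with finitely many terms, each having a sharp coefficient.

Their proof has four ingredients: a localization identity; an Agmon estimate \cite{Agm}, obtained by inserting an exponential weight times a cut-off into that identity; a renormalization and summation of these estimates over dyadic shells; and the Hardy inequality with constant $1/4$ on $C^2$ domains, which is quoted. Colin de Verdi\`ere and Truc \cite{CT} streamlined the argument in the case without logarithms. The method has been extended to rough and unbounded domains \cite{Wa}, to manifolds \cite{PRS}, and to drift-diffusion operators \cite{NN3,NN4}. A compact recent version, with the same four ingredients, is in \cite[Sections~3 and~4]{NN4}. In one dimension, conditions like \eqref{E:logs} can also be reached by Sturm comparison \cite{AGS}.

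The purpose of this note is to prove the general criterion more directly. To an $L^2$ solution $\psi$ of $(-\Delta+V-E)\psi=0$ we attach an energy $\Phi(t)\geq0$ of the region $\{d>t\}$. Gauss's theorem gives
$$
\Phi'(t)+2\lambda\Phi(t)\leq\bigl(\lambda^2-G'(t)^2\bigr)\int_{\{d=t\}}\psi^2\,d\sigma
\qquad\text{for all }\lambda\in\IR,
$$
where $G$ is as in the abstract. One choice of $\lambda$ shows that $\Phi\geq ce^{-2G}$ near $0$ with $c>0$, unless $\psi=0$. Another shows that $t\Phi(t)$ is integrable. These conclusions are incompatible if $\int_{0+}te^{-2G}\,dt=\infty$.

We add two comments, on what is assumed and on what is borrowed. First, the proof assumes only textbook facts: the Gauss and coarea formulas, the smoothness of $d$ near $\partial\Om$, interior regularity for $\Delta$, and the basic criterion for essential self-adjointness. The Hardy term $1/(4d^2)$ comes from the explicit computation \eqref{E:hardy}. There are no cut-off errors to control, which is why no upper bound on $G'$ is needed. The Agmon method remains more flexible in one respect, since it accepts a lower bound on the quadratic form of any origin.

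Second, the devices we combine are classical. Proofs of self-adjointness by Gauss's theorem go back to Carleman; see Kalf \cite{Kalf} for this tradition. Completing a square with a vector field is a standard route to Hardy inequalities, and was used for the present problem in \cite[Theorem~4.1]{Bru} and \cite{NN3,NN4}. Our first choice of $\lambda$ is the energy argument behind Saint-Venant's principle \cite{Tou,OY}. The second is a form of Caccioppoli's inequality familiar from $L^2$ Liouville theorems \cite{Karp,PiRS}. Related growth estimates on complete manifolds are in \cite{ACR}. Our contribution is the observation that these two estimates, applied to the same energy, give the whole criterion of \cite{NN1}.

Section~\ref{S:2} gives the statements and compares them with those of \cite{NN1}. The energy estimate is proved in Section~\ref{S:3}, and the theorems are deduced in Section~\ref{S:4}.

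\section{Main results}\label{S:2}

Throughout, $\Om\subset\IR^n$, $n\geq1$, is a bounded domain with $C^2$ boundary, $V\in L^\infty_{\rm loc}(\Om)$ is real, and $H=-\Delta+V$ acts in $L^2(\Om)$ with domain $C_0^\infty(\Om)$. Inequalities between measurable functions are meant almost everywhere. Near $\partial\Om$ the function $d$ is $C^2$ up to the boundary \cite[Section~14.6]{GT}. Hence, for every sufficiently small $\delta>0$,
\begin{equation}\label{E:collar}
d\in C^2,\qquad|\nabla d|=1,\qquad|\Delta d|\leq1/\delta\qquad\text{on }\{0<d<2\delta\}.
\end{equation}
We write $d\sigma$ for surface measure on $\{d=t\}$, which is counting measure if $n=1$.

\medskip
\noindent\textbf{Condition (I).} \textit{A real function $G$ satisfies condition {\rm(I)} if it is locally absolutely continuous on some interval $(0,t_0]$ and}
$$
\int_0^{t_0}t\,e^{-2G(t)}\,dt=\infty .
$$

\begin{theorem}\label{T:1}
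Suppose that for some $G$ satisfying {\rm(I)} and some constant $C$,
\begin{equation}\label{E:V}
V+\frac1{4d^2}\geq G'(d)^2-C\qquad\text{near }\partial\Om .
\end{equation}
Then $H$ is essentially self-adjoint.
\end{theorem}

The choice $G(t)=\ln t$ gives the classical condition, and $G(t)=\ln t-ct/2$ gives Brusentsev's. To state \eqref{E:logs} precisely, define for small $t>0$
$$
L_1(t)=\ln\frac1t,\qquad L_{j+1}=\ln L_j,\qquad
\cL_p=\sum_{j=1}^{p-1}\frac1{L_1\cdots L_j}.
$$
Empty sums are $0$ and empty products are $1$.

\begin{theorem}[{\cite[Theorem~2]{NN1}}]\label{T:2}
Let $p\geq2$ be an integer, and let $f\geq0$ be integrable near $0$, with $tf(t)\to0$ as $t\to0$. If, for some constant $C$,
$$
V\geq\frac1{d^2}\Bigl(\frac34-\cL_p(d)\Bigr)-\frac{f(d)}d-C\qquad\text{near }\partial\Om,
$$
then $H$ is essentially self-adjoint.
\end{theorem}

The sharpness of the coefficients is \cite[Theorem~3]{NN1}, proved there on an interval. We use the same examples, with an argument that applies to every $\Om$.

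\begin{theorem}\label{T:3}
For every integer $p\geq2$ and every $c>1$ there is a continuous potential $V$ on $\Om$ such that $H$ is not essentially self-adjoint, although
\begin{equation}\label{E:sharp}
V\geq\frac1{d^2}\Bigl(\frac34-\cL_{p-1}(d)-\frac c{L_1(d)\cdots L_{p-1}(d)}\Bigr)\qquad\text{near }\partial\Om .
\end{equation}
\end{theorem}

It remains to compare (I) with the hypothesis of \cite{NN1}, called condition $(\Sigma)$ there. It requires that $G\in C^1(0,\infty)$ and that, for some small $d_0>0$,
\begin{itemize}
\item[$(\Sigma.1)$] $0\leq G'(t)\leq1/t$ for $t<d_0$, and $G'(t)=0$ for $t\geq d_0$;
\item[$(\Sigma.2)$] $\sum_{k\geq1}4^{-k}e^{-2G(2^{-k}\rho_0)}=\infty$ whenever $0<\rho_0\leq d_0/2$.
\end{itemize}

\begin{coro}[{\cite[Theorem~1]{NN1}}]\label{C:NN}
Let $G$ satisfy $(\Sigma)$, and let $V=V_1+V_2$ with $V_1+1/(4d^2)\geq G'(d)^2$ and $V_2\in L^\infty(\Om)$. Then $H$ is essentially self-adjoint.
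\end{coro}

\begin{proof}
Since $G$ is nondecreasing, $\int_{s/2}^{s}te^{-2G(t)}\,dt\geq\frac38s^2e^{-2G(s)}$. Summing over $s=2^{-k}\rho_0$ gives (I). Now apply Theorem~\ref{T:1} with $C=\|V_2\|_\infty$.
\end{proof}

\begin{remark}
The integral in (I) appears in \cite[Proposition~A.2]{NN2}. That result treats $n=1$ and $1/(2t)\leq G'\leq1/t$, and is derived from \cite{NN1}.

Removing the bound $G'\leq 1/t$ does admit new potentials. Let $G'(t)$ equal $2/t$ and $0$ on alternate dyadic intervals. Then $G=\ln t+O(1)$, so Theorem~\ref{T:1} applies to $V=G'(d)^2-1/(4d^2)$. On the other hand, any $\tilde G$ satisfying $(\Sigma.1)$ and \eqref{E:V} for this $V$ has $\tilde G\geq\frac12\ln t-O(1)$, and so violates $(\Sigma.2)$.
\end{remark}

\section{Saint-Venant-type estimates}\label{S:3}

In this section $\delta$ satisfies \eqref{E:collar}, and $G$ is any real, locally absolutely continuous function on $(0,\delta]$.

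\begin{prop}\label{P:1}
Let $E\in\IR$, let $X:\Om\to\IR^n$ be locally Lipschitz, and assume that $W=V-E-\dv X-|X|^2$ satisfies
\begin{equation}\label{E:W}
W\geq1\ \text{ on }\Om,\qquad W\geq G'(d)^2\ \text{ on }\{d<\delta\}.
\end{equation}
Then $H-E\geq1$, and every $\psi\in\ker(H^*-E)$ obeys
\begin{equation}\label{E:est}
\int_0^r te^{2G(r)-2G(t)}\,dt\cdot\int_{\{d>r\}}|\psi|^2\,dx\leq2\|\psi\|^2,\qquad0<r<\delta,
\end{equation}
with the convention $\infty\cdot0=0$.
\end{prop}

\begin{proof}
Since $H$ is real, it suffices to consider real functions. For $\psi\in H^2_{\rm loc}(\Om)$ put $Y=\nabla\psi-\psi X$. Then $\psi Y\in W^{1,1}_{\rm loc}$, and the product rule gives
\begin{equation}\label{E:div}
\dv(\psi Y)=|Y|^2+W\psi^2-\psi\,(-\Delta+V-E)\psi .
\end{equation}
Integrating this for $\psi\in C_0^\infty(\Om)$ shows that $H-E\geq1$.

Now let $\psi\in\ker(H^*-E)$. Then $\Delta\psi=(V-E)\psi\in L^2_{\rm loc}$ in the sense of distributions. Hence $\psi\in H^2_{\rm loc}$ by interior regularity \cite[Section~IX.6]{RS}, and the last term of \eqref{E:div} vanishes. Define the energy
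$$
\Phi(t)=\int_{\{d>t\}}\bigl(|Y|^2+W\psi^2\bigr)\,dx\ \geq\int_{\{d>t\}}\psi^2\,dx ,
$$
and set $m(t)=\int_{\{d=t\}}\psi^2\,d\sigma$. By the coarea formula, $\Phi$ is locally absolutely continuous on $(0,\delta]$ and $\int_0^\delta m\,dt\leq\|\psi\|^2$. For almost every $t\in(0,\delta)$, the coarea formula and Gauss's theorem\footnote{Gauss's theorem applies to the mollifications of $\psi Y$. These converge in $W^{1,1}_{\rm loc}$, hence along a subsequence in $L^1$ of almost every level set. The outer normal of $\{d>t\}$ is $-\nabla d$.} give, respectively,
$$
\Phi'(t)=-\int_{\{d=t\}}\bigl(|Y|^2+W\psi^2\bigr)\,d\sigma,\qquad
\Phi(t)=-\int_{\{d=t\}}\psi\,Y\cdot\nabla d\,d\sigma .
$$
Since $-2\lambda\psi\,Y\cdot\nabla d\leq|Y|^2+\lambda^2\psi^2$, it follows that for almost every $t$,
\begin{equation}\label{E:key}
\Phi'(t)+2\lambda\Phi(t)\leq\bigl(\lambda^2-G'(t)^2\bigr)\,m(t)\qquad\text{for all }\lambda\in\IR .
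\end{equation}

First take $\lambda=G'(t)$. This gives $(e^{2G}\Phi)'\leq0$, so
\begin{equation}\label{E:lower}
\Phi(t)\geq e^{2G(r)-2G(t)}\,\Phi(r)\qquad\text{for }0<t<r<\delta .
\end{equation}

Next take $\lambda=2/(t-\rho)$, where $0<\rho<t$. Discarding $G'(t)^2$ and multiplying by $(t-\rho)^2$, we get
$$
\bigl((t-\rho)^2\Phi\bigr)'+2(t-\rho)\Phi\leq4m .
$$
Integrate over $(\rho,\delta)$. The first term contributes $(\delta-\rho)^2\Phi(\delta)\geq0$, so monotone convergence as $\rho\downarrow0$ yields
\begin{equation}\label{E:upper}
\int_0^\delta t\,\Phi(t)\,dt\leq2\|\psi\|^2 .
\end{equation}
Inserting \eqref{E:lower} into \eqref{E:upper} proves \eqref{E:est}.
\end{proof}

\section{Proofs of the main theorems}\label{S:4}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Fix $\delta\leq t_0$ so small that \eqref{E:collar} holds and \eqref{E:V} is valid on $\{d<\delta\}$. On this set let
$$
X=a\nabla d,\qquad a=\frac12\Bigl(\frac1d-\frac1\delta\Bigr)\geq0,
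$$
and let $X=0$ elsewhere. This field is locally Lipschitz in $\Om$. On $\{d<\delta\}$ we have $\Delta d\leq1/\delta$, and therefore
\begin{equation}\label{E:hardy}
-\dv X-|X|^2=\frac1{2d^2}-a(a+\Delta d)
\geq\frac1{2d^2}-\frac14\Bigl(\frac1{d^2}-\frac1{\delta^2}\Bigr)\geq\frac1{4d^2}.
\end{equation}
On the compact set $\{d\geq\delta\}$ the potential $V$ is bounded. Together with \eqref{E:V}, this shows that \eqref{E:W} holds once $E$ is sufficiently negative.

Thus Proposition~\ref{P:1} applies, and $H-E\geq1$. By (I), the first integral in \eqref{E:est} is infinite for every $r$, so $\ker(H^*-E)=\{0\}$. Finally, a symmetric operator $A\geq1$ with $\ker A^*=\{0\}$ is essentially self-adjoint \cite[Theorem~X.26]{RS}.
\end{proof}

The two remaining proofs are computations based on the formula
\begin{equation}\label{E:Lprime}
L_j'(t)=-\frac1{t\,L_1(t)\cdots L_{j-1}(t)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:2}]
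Put $\eps(t)=\cL_p(t)+tf(t)$, and take $t_0$ small enough that $0\leq\eps\leq1$ on $(0,t_0]$. The hypothesis is exactly \eqref{E:V} for
$$
G(t)=-\int_t^{t_0}\sqrt{1-\eps(s)}\;\frac{ds}s .
$$
The function $\eps(t)^2/t$ is integrable near $0$, because $\cL_p=O(1/L_1)$ and $tf^2=O(f)$. Using $2\sqrt{1-\eps}\geq2-\eps-\eps^2$ and \eqref{E:Lprime}, we find
$$
-2G(t)\geq2\ln\frac1t-\sum_{j=2}^pL_j(t)-O(1).
$$
Hence, for some $c>0$,
$$
te^{-2G(t)}\geq\frac c{t\,L_1(t)\cdots L_{p-1}(t)}=-c\,L_p'(t).
$$
Since $L_p(t)\to\infty$ as $t\to0$, condition (I) holds and Theorem~\ref{T:1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
Fix $b\in(1,c)$, and for small $t$ set
$$
u=\bigl(t\,L_1\cdots L_{p-2}\,L_{p-1}^{\,b}\bigr)^{-1/2},\qquad
\eta=\cL_{p-1}+\frac b{L_1\cdots L_{p-1}} .
$$
By \eqref{E:Lprime}, $u^2$ is the derivative of $L_{p-1}^{1-b}/(b-1)$, so it is integrable near $0$. Moreover $\eta(0+)=0$, $\eta'\geq0$, and
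$$
\frac{u'}u=-\frac{1-\eta}{2t},\qquad
\frac{u''}u=\frac{1-\eta}{2t^2}+\frac{\eta'}{2t}+\frac{(1-\eta)^2}{4t^2}\geq\frac1{t^2}\Bigl(\frac34-\eta\Bigr).
$$
Choose a positive $\psi\in C^2(\Om)$ equal to $u(d)$ near $\partial\Om$, and let $V=\Delta\psi/\psi$. Near the boundary,
$$
V=\frac{u''(d)}{u(d)}+\frac{u'(d)}{u(d)}\,\Delta d\geq\frac1{d^2}\Bigl(\frac34-\eta(d)\Bigr)-O\Bigl(\frac1d\Bigr),
$$
which implies \eqref{E:sharp} because $b<c$.

In particular $V\geq-K$ on $\Om$ for some $K$. Thus $\|\nabla\varphi\|^2\leq\|\varphi\|\,\|H\varphi\|+K\|\varphi\|^2$ for $\varphi\in C_0^\infty(\Om)$, and the domain of the closure $\overline H$ lies in $H^1(\Om)$.

The area of $\{d=t\}$ tends to that of $\partial\Om$ as $t\to0$. Hence $\psi\in L^2(\Om)$, and so $\psi\in\ker H^*$. But $|\nabla\psi|=|u'(d)|\geq1/d$ near $\partial\Om$, so $\psi\notin H^1(\Om)$. Therefore $\overline H\neq H^*$.
\end{proof}

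\end{document}
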